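\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Limit cycles near quadratic codimension-four centers]
{Bounding the number of limit cycles\\ near quadratic codimension-four centers:\\ the sharp bound is three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture going back to \.{Z}o\l\k{a}dek (1994) and Iliev (1998) states that quadratic perturbations produce at most three limit cycles from the period annulus of a generic quadratic center of codimension four. Gavrilov and Iliev proved the bound eight in 2009, and Zhao lowered it to five in 2011. We prove the conjecture, counting multiplicities and including the limit cycles born at the center. One step is a discrete analogue of an argument that Carmona, Fern\'andez-S\'anchez, and Novaes developed for piecewise linear systems, in which an explicit polynomial decides the direction of every crossing. The proof applies Descartes' rule to the Taylor coefficients of a derivative of the Melnikov integral. After a binomial change of variables, these coefficients obey a first-order recurrence, and the polynomial that governs their changes of sign is a cubic. This cubic also gives an algebraic criterion for individual perturbations.
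\end{abstract}

\maketitle

\section{Introduction}

The infinitesimal Hilbert sixteenth problem in degree two asks how many limit cycles can bifurcate from the period annulus of a quadratic center under quadratic perturbations. Quadratic centers form four families: Hamiltonian, generalized Lotka--Volterra, reversible, and codimension four (see \cite{Z,I}). In a complex coordinate, the last family, denoted by $Q_4$, is
\begin{equation}\label{Q4}
\dot z=-iz+4z^2+2|z|^2+(b+ic)\,\bar z^{2},\qquad b,c\in\R,\quad b^2+c^2=4.
\end{equation}
The two systems with $c=0$ belong to the reversible family. All the others are called \emph{generic}.

In 1994, \.{Z}o\l\k{a}dek \cite{Z} showed that the answer is two for generic Lotka--Volterra centers. The answer is also two for generic Hamiltonian centers, by work of Horozov and Iliev \cite{HI}, Gavrilov \cite{G}, and others; see \cite{CLLZ} for a unified proof. For generic centers in $Q_4$, the conjectured answer is three \cite{Z,I}.

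In 2009, Gavrilov and Iliev \cite{GI} expressed the Melnikov integral of \eqref{Q4} through complete elliptic integrals and obtained the upper bound eight. Two years later, Zhao \cite{Zh} improved it to five and exhibited perturbations with three limit cycles. To our knowledge, five has remained the best upper bound. The recent preprint \cite{O} gives a finite bound for the limit cycles of polynomial systems of each degree, but does not determine its value. The obstacle for $Q_4$ is an elliptic integral of the third kind. It can be removed by a second-order differential operator, but this step costs two zeros.

For planar piecewise linear systems, Carmona, Fern\'andez-S\'anchez, and Novaes \cite{CFN1,CFN2} developed a way of counting zeros, based on Khovanski\u{\i}'s theory \cite{Kh}, that never evaluates the transcendental functions involved. These functions are characterized as orbits of polynomial equations. At a zero of the displacement function, the direction of the crossing is then the sign of an explicit polynomial. Consecutive crossings have opposite directions, so the count becomes algebraic, and a change of variables lowers its degree.

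We apply Descartes' rule to Taylor coefficients, with a discrete analogue of this crossing argument in one step, and obtain the following result. By a quadratic vector field we mean a real planar polynomial vector field of degree at most two.

\begin{theorem}\label{main}
Let $X_0$ be the vector field \eqref{Q4} with $c\ne0$, and let $\cD$ be the union of the origin and its open period annulus.
\begin{itemize}
\item[(a)] For every compact set $K\subset\cD$, each quadratic vector field sufficiently close to $X_0$ has at most three limit cycles contained in $K$, counted with multiplicity.
\item[(b)] Given three distinct periodic orbits in $\cD$, there is a quadratic vector field $X_1$ such that, for small $\varepsilon\neq0$, the field $X_0+\varepsilon X_1$ has three hyperbolic limit cycles that converge to them as $\varepsilon\to0$.
\end{itemize}
In particular, the cyclicity of the open period annulus of every generic quadratic codimension-four center is exactly three.
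\end{theorem}

Section \ref{sec:metho} develops the methodology, and Section \ref{sec:proof} uses it to prove Theorem \ref{main}. Section \ref{sec:crit} derives an algebraic criterion for a given perturbation. The first integral, the space of Melnikov integrals, and the differential equations in Subsections \ref{sec:cf}--\ref{sec:ode} come from \cite{I,GI}. We derive them again because the proof depends on their exact coefficients and initial values. The new part of the argument starts in Subsection \ref{sec:rec}.

\section{Methodology}\label{sec:metho}

Throughout, $c\neq0$, so that $|b|<2$. We set
\[
\kappa=\frac{4}{2+b}>1,\qquad \theta=\frac1\kappa,\qquad \delta=1-\theta .
\]

\subsection{Canonical form}\label{sec:cf}

Write $z=z_1+iz_2$, take the affine coordinates
\[
u=1+cz_1-(2+b)z_2,\qquad v=2\kappa c\,z_1,
\]
and multiply the vector field by $-\kappa c/4$. System \eqref{Q4} becomes
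\begin{equation}\label{cf}
\dot u=(\kappa-1)(u-1)-\tfrac12uv,\qquad
\dot v=2\kappa(\kappa-1)u(u-1)-v(v+\kappa-1),
\end{equation}
with the center at $(1,0)$. The polynomial $\psi=\kappa u^2-\kappa+1-v$ equals $1$ at the center and satisfies $\dot\psi=-v\psi$. Hence $\cD\subset\{\psi>0\}$. In this region,
\begin{equation}\label{intfac}
(\dot u,\dot v)=\psi^{5/2}(-H_v,H_u),\qquad
H=\psi^{-3/2}\Big(uv+\tfrac23(\kappa-1-\kappa u^3)\Big).
\end{equation}
The formulas $x=\psi^{-1/2}$ and $y=u\psi^{-1/2}$ define a diffeomorphism from $\{\psi>0\}$ onto $\{x>0\}$, under which
\[
H=\tfrac23(\kappa-1)x^3-(\kappa-1)x^2y+\tfrac{\kappa}{3}y^3-y.
\]
We record that
\begin{equation}\label{grad}
\begin{gathered}
H_x=2(\kappa-1)x(x-y),\qquad H_y=\kappa y^2-(\kappa-1)x^2-1,\\
xH_x+yH_y=3H+2y .
\end{gathered}
\end{equation}

The only critical point of $H$ with $x,y>0$ is the nondegenerate minimum $(1,1)$. On the ray $x=ty$, $y>0$, we have
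\[
H=\tfrac13P(t)y^3-y,\qquad P(t)=1+(\kappa-1)(t-1)^2(2t+1),
\]
and the minimum of $H$ on this ray is $-\frac23P(t)^{-1/2}$. The polynomial $P$ decreases from $\kappa$ to $1$ on $[0,1]$ and increases to infinity on $[1,\infty)$. Therefore, for
\[
h_0:=-\frac23<h<h_1:=-\frac{2}{3\sqrt\kappa},
\]
the set $\Omega_h=\{x>0,\ y>0,\ H\le h\}$ is a compact disc bounded by a periodic orbit. As $h\to h_1$, these discs approach the point $(0,\kappa^{-1/2})$. Their union is thus unbounded in the $(u,v)$-plane, and so it is all of $\cD$.

\subsection{Displacement function}\label{sec:disp}

Define
\[
I_{i,j}(h)=\iint_{\Omega_h}x^iy^j\,dx\,dy,\qquad J_{i,j}=\frac{dI_{i,j}}{dh}.
\]
These functions are analytic on $[h_0,h_1)$; at $h_0$ this follows from the analytic Morse lemma. Moreover, $I_{i,j}(h_0)=0$, and all the numbers $J_{i,j}(h_0)$ are equal to the same constant $p_0>0$. Let $\cI$ be the space of the functions
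\begin{equation}\label{space}
I=\mu_1\,hI_{0,0}+\mu_2I_{1,0}+\mu_3I_{0,1}+\mu_4\big(2I_{-1,0}+3\kappa hI_{-1,1}\big),\qquad \mu_i\in\R .
\end{equation}
Proposition \ref{prop:rec} will show, independently of Proposition \ref{prop:disp}, that $\dim\cI=4$.

Since $H-h$ vanishes on $\partial\Omega_h$, every smooth vector field $W$ satisfies
\begin{equation}\label{green}
\iint_{\Omega_h}W\cdot\nabla H=\iint_{\Omega_h}(h-H)\dv W .
\end{equation}
The choices $W=(1,0)$, $(y,0)$, and $(0,x^i)$ give
\begin{equation}\label{rel}
I_{2,0}=I_{1,1},\qquad I_{2,1}=I_{1,2},\qquad \kappa I_{i,2}=(\kappa-1)I_{i+2,0}+I_{i,0}.
\end{equation}
Put $K_{i,j}=\iint_{\Omega_h}x^iy^j(h-H)$, so that $dK_{i,j}/dh=I_{i,j}$. By \eqref{grad}, the choices $W=(x,0)$ and $W=x^iy^j(x,y)$ give
\begin{equation}\label{euler}
2(\kappa-1)(I_{3,0}-I_{2,1})=K_{0,0},\qquad (i+j+5)K_{i,j}=3hI_{i,j}+2I_{i,j+1}.
\end{equation}

\begin{lemma}\label{lem:mel}
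Every element of $\cI$ is the first Melnikov function of a quadratic perturbation of \eqref{cf}.
\end{lemma}

\begin{proof}
Add $\varepsilon Q(u,v)$ to $\dot v$. By \eqref{intfac}, the first-order variation of $H$ after one turn is, up to a sign fixed by the orientation,
\[
M_Q=\oint_{\partial\Omega_h}\psi^{-5/2}Q\,du=\oint_{\partial\Omega_h}x^3Q\,(x\,dy-y\,dx)=\iint_{\Omega_h}(E+2)(x^3Q),
\]
where $E=x\partial_x+y\partial_y$. Take for $Q$ the polynomials $\psi$, $2(\kappa-1)(1-u)$, $uv$, and $v^2$. Since $v=H_y/x^2$, the function $x^3Q$ equals $x$, $xH_x$, $yH_y$, and $H_y^2/x$, respectively. As $EH_y=2H_y+2$, the four integrands are
\[
3x,\qquad 5xH_x,\qquad 5yH_y+2y,\qquad (5H_y^2+4H_y)/x .
\]
By \eqref{green}, their integrals are $3I_{1,0}$, $5K_{0,0}$, $5K_{0,0}+2I_{0,1}$, and $10\kappa K_{-1,1}$. By \eqref{rel} and \eqref{euler}, these are
\[
\begin{gathered}
3I_{1,0},\qquad 3hI_{0,0}+2I_{0,1},\qquad 3hI_{0,0}+4I_{0,1},\\
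2\big(2I_{-1,0}+3\kappa hI_{-1,1}\big)+4(\kappa-1)I_{1,0},
\end{gathered}
\]
and they span $\cI$.
\end{proof}

Let $X_\lambda$, $\lambda\in\R^{12}$, be the quadratic field obtained by adding $\lambda$ to the coefficients of \eqref{cf}. Parametrize the line $u=1$ near the center by $x=y=1+\rho$. On it, $H$ takes the value
\[
h(\rho)=h_0+\rho^2+\rho^3/3 .
\]
Fix $\rho_0\in(0,1)$ and $\rho_1>0$ such that $h(\rho)<h_1$ on $[-\rho_0,\rho_1]$. For small $\lambda$, translate this segment in the $(u,v)$-plane so that $\rho=0$ is the equilibrium of $X_\lambda$ near the center. Denote by $\rho+d(\rho,\lambda)$ the return map after one full turn. The equilibrium has nonreal eigenvalues, so the \emph{displacement function} $d$ is analytic near $[-\rho_0,\rho_1]\times\{0\}$, and $d(0,\lambda)=0$.

\begin{proposition}\label{prop:disp}
There are analytic functions $\varphi_i(\lambda)$ and $d_i(\rho,\lambda)$, and a basis $M_1,\dots,M_4$ of $\cI$, such that
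\[
d(\rho,\lambda)=\sum_{i=1}^4\varphi_i(\lambda)\,d_i(\rho,\lambda)\qquad\text{and}\qquad h'(\rho)\,d_i(\rho,0)=M_i(h(\rho)).
\]
\end{proposition}

\begin{proof}
An affine change of coordinates and a rescaling of time, both analytic in $\lambda$, bring $X_\lambda$ to the form
\[
\dot z=(\tau-i)z+Az^2+B|z|^2+C\bar z^2 .
\]
We choose the normalization that leaves unchanged the fields already having this form in the coordinate of \eqref{Q4}. Then $\lambda\mapsto(\tau,A,B,C)$ is a submersion. Hence the four functions
\[
(\varphi_1,\dots,\varphi_4)=\big(\tau,\ \operatorname{Re}(A-2\bar B),\ \operatorname{Im}(A-2\bar B),\ |C|^2-|B|^2\big),
\]
which vanish at $\lambda=0$, have independent differentials there.

When all of them vanish, replacing $z$ by $2z/\bar B$ gives a system of the form \eqref{Q4}. This system has a center, so $d(\cdot,\lambda)\equiv0$ by analyticity. Hadamard's lemma now gives $d=\sum\varphi_id_i$.

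It follows that every directional derivative of $d$ at $\lambda=0$ lies in the span of the four functions $d_i(\cdot,0)$. By Lemma \ref{lem:mel}, these derivatives include all the functions $I(h(\rho))/h'(\rho)$ with $I\in\cI$. Since $\dim\cI=4$, the two spaces coincide.
\end{proof}

\subsection{Differential characterization of the integrals}\label{sec:ode}

We use the variable
\[
m=\frac{4-9h^2}{4\delta},
\]
which maps $[h_0,h_1)$ diffeomorphically onto $[0,1)$. From now on a dot denotes $d/dm$, and a prime on an integral denotes $d/dh$. Note that
\begin{equation}\label{change}
\frac{d}{dh}=-\frac{9h}{2\delta}\frac{d}{dm},\qquad 9h^2=4(1-\delta m),\qquad 9\kappa h^2-4=4\kappa\delta(1-m).
\end{equation}
Put $p=J_{0,0}$ and $q=J_{1,1}$.

\begin{proposition}\label{prop:ode}
The map $I\mapsto hI'-I$ is injective on $\cI$, and its image is $\spn\{p,\,mp,\,q,\,S\}$, where
\begin{gather}
6m\dot q=q-p,\qquad 6(1-m)\dot p=p+6\dot q,\qquad p(0)=q(0)=p_0,\label{pq}\\
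(1-m)(1-\delta m)\ddot S-\frac{\theta}{2}\dot S+\frac{5\delta}{36}S=\dot q+\frac{\delta}{6}p,\qquad S(0)=0,\quad \dot S(0)=p_0.\label{S}
\end{gather}
\end{proposition}

\begin{proof}
If $hI'=I$, then $I$ is a multiple of $h$, and $I(h_0)=0$ forces $I=0$.

Differentiating \eqref{euler}, we get
\[
2(\kappa-1)(J_{3,0}-J_{2,1})=I_{0,0},\qquad (i+j+2)I_{i,j}=3hJ_{i,j}+2J_{i,j+1}.
\]
The first identity and the derivative of \eqref{rel} give $2J_{1,2}=I_{0,0}+2J_{1,0}$. Write $\alpha=J_{-1,0}$ and $\beta=J_{-1,1}$. The second identity and \eqref{rel} then give
\begin{equation}\label{PF}
\begin{aligned}
2I_{0,0}&=3hp+2J_{0,1}, & 3\kappa I_{0,1}&=3\kappa hJ_{0,1}+2p+2(\kappa-1)q,\\
3I_{1,0}&=3hJ_{1,0}+2q, & 4I_{1,1}&=3hq+I_{0,0}+2J_{1,0},\\
I_{-1,0}&=3h\alpha+2\beta,\quad & 2\kappa I_{-1,1}&=3\kappa h\beta+2\alpha+2(\kappa-1)J_{1,0}.
\end{aligned}
\end{equation}
Thus $I\mapsto hI'-I$ sends the four generators in \eqref{space} to
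\begin{equation}\label{images}
\tfrac49(1-\delta m)p,\qquad -\tfrac23q,\qquad -\tfrac23(\theta p+\delta q),\qquad N:=-4h\alpha+(3\kappa h^2-4)\beta .
\end{equation}
The derivatives of the equations in \eqref{PF} are
\[
\begin{aligned}
p+3hp'+2J_{0,1}'&=0, & 3\kappa hJ_{0,1}'+2p'+2(\kappa-1)q'&=0,\\
3hJ_{1,0}'+2q'&=0, & 3hq'+2J_{1,0}'+p-q&=0,\\
2\alpha+3h\alpha'+2\beta'&=0,\quad & \kappa\beta+3\kappa h\beta'+2\alpha'+2(\kappa-1)J_{1,0}'&=0.
\end{aligned}
\]
The first two rows yield
\[
(9\kappa h^2-4)p'+3\kappa hp=4(\kappa-1)q',\qquad (9h^2-4)q'=3h(q-p),
\]
and \eqref{change} turns these into \eqref{pq}.

The last row, with $J_{1,0}'=-2q'/(3h)$, yields $4\alpha=3\kappa h\beta+(9\kappa h^2-4)\beta'-4(\kappa-1)q'$. Therefore
\begin{equation}\label{N}
N=-h(9\kappa h^2-4)\beta'-4\beta+4(\kappa-1)hq'.
\end{equation}
Since $(hI'-I)'=hI''$, the last row also yields
\[
N'=h(2\alpha'+6\kappa\beta+3\kappa h\beta')=5\kappa h\beta+\tfrac43(\kappa-1)q'.
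\]
Define $S$ by
\begin{equation}\label{defS}
N=\tfrac43(\kappa-1)q-\tfrac{10}{9}(\kappa-1)S .
\end{equation}
The formula for $N'$ says that $\dot S=\beta$, so $\dot S(0)=p_0$. From \eqref{images} we have $N(h_0)=\frac43(\kappa-1)p_0$, so $S(0)=0$. By \eqref{change}, equation \eqref{N} reads
\[
N=8\kappa(1-m)(1-\delta m)\ddot S-4\dot S-8\kappa(1-\delta m)\dot q .
\]
Substituting \eqref{defS}, dividing by $8\kappa$, and using $q-6m\dot q=p$, we obtain \eqref{S}. Finally, the functions \eqref{images} span the same space as $p$, $mp$, $q$, and $S$.
\end{proof}

Equations \eqref{pq} and \eqref{S} are linear and have no singular point in the complex punctured disc $0<|m|<1$. Consequently, the Taylor series of $p$, $q$, and $S$ at $m=0$ converge for $|m|<1$. In particular, they represent these functions on the whole period annulus.

\subsection{Reduction to a first-order recurrence}\label{sec:rec}

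Set
\[
a_n=\Big(n-\frac76\Big)\Big(n-\frac{11}6\Big)=n^2-3n+\frac{77}{36}.
\]
This number is positive for every integer $n$. Define positive weights by
\[
w_0=\frac{36}5,\qquad n^2w_n=a_nw_{n-1}\quad(n\ge1).
\]
Each $I\in\cI$ determines sequences $g=(g_n)_{n\ge0}$ and $\gamma=(\gamma_j)_{j\ge0}$ through
\begin{equation}\label{coef}
hI'-I=p_0\sum_{n\ge0}w_ng_nm^n,\qquad
g_n=\sum_{j=0}^n\binom nj\delta^{n-j}\theta^j\gamma_j .
\end{equation}
Terms with a negative index are taken to be zero. The passage from $g$ to $\gamma$ lowers the order of the problem and also removes the parameter $\kappa$.

\begin{proposition}\label{prop:rec}
For each $I\in\cI$ there is a real polynomial $r$ of degree at most three such that
\begin{equation}\label{rec}
a_j\gamma_j-j\Big(j-\frac32\Big)\gamma_{j-1}=r(j)\qquad\text{for all } j\ge0 .
\end{equation}
The map $I\mapsto r$ is a linear isomorphism onto the space of such polynomials. In particular, $\dim\cI=4$.
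\end{proposition}

\begin{proof}
Write $p=\sum p_nm^n$, $q=\sum q_nm^n$, and $S=\sum S_nm^n$. From \eqref{pq},
\[
q_n=\frac{p_n}{1-6n},\qquad (n+1)^2p_{n+1}=\Big(n+\frac16\Big)\Big(n+\frac56\Big)p_n=a_{n+2}\,p_n .
\]
Since $a_1w_0=1$, induction gives
\begin{equation}\label{pqcoef}
p_n=p_0w_na_{n+1},\qquad p_{n-1}=p_0w_nn^2,\qquad q_n=p_0w_n\Big(\frac5{36}-\frac n6\Big).
\end{equation}
The sequences $g$ of $p$, $mp$, and $q$ are therefore
\begin{equation}\label{quadr}
n(n-1)+\frac5{36},\qquad n(n-1)+n,\qquad \frac5{36}-\frac n6 .
\end{equation}
They form a basis of the polynomials in $n$ of degree at most two.

The binomial transform in \eqref{coef} sends the sequences $1$, $j$, and $j(j-1)$ to $1$, $\theta n$, and $\theta^2n(n-1)$. For these three choices of $\gamma_j$, the left-hand side of \eqref{rec} is, respectively,
\begin{equation}\label{R012}
R_0=\frac{77-54j}{36},\qquad R_1=\frac{j(23-18j)}{36},\qquad R_2=\frac{j(j-1)(18j-31)}{36}.
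\end{equation}

It remains to treat $S$. For $n\ge2$, the coefficient of $m^{n-2}$ in \eqref{S} gives
\[
n(n-1)S_n-(n-1)\Big[(1+\delta)(n-2)+\frac\theta2\Big]S_{n-1}+\delta a_{n-1}S_{n-2}=(n-1)q_{n-1}+\frac\delta6p_{n-2}.
\]
Substitute $S_n=p_0w_ng_n$ and \eqref{pqcoef}, and multiply by $n/\big((n-1)p_0w_{n-1}\big)$. The result is
\begin{equation}\label{three}
a_ng_n-n\Big[n-\frac32+\delta\Big(n-\frac52\Big)\Big]g_{n-1}+\delta n(n-1)g_{n-2}=\frac{5n}{36}-\frac{\theta n(n-1)}6 .
\end{equation}
The initial conditions in \eqref{S} mean that $g_0=0$ and $g_1=1$. Hence \eqref{three} also holds for $n=0$ and $n=1$.

Consider the formal series $U(t)=\sum g_nt^n/n!$ and $V(t)=\sum\gamma_jt^j/j!$, and let $D=t\,d/dt$. Equation \eqref{three} becomes
\[
\Big\{D^2-3D+\frac{77}{36}-t\Big[D-\frac12+\delta\Big(D-\frac32\Big)\Big]+\delta t^2\Big\}U=e^t\Big(\frac{5t}{36}-\frac{\theta t^2}6\Big),
\]
and the second formula in \eqref{coef} becomes $U(t)=e^{\delta t}V(\theta t)$. Conjugation by $e^{\delta t}$ replaces $D$ with $D+\delta t$, and $D^2$ with $D^2+2\delta tD+\delta t+\delta^2t^2$. After this replacement, the coefficient of $t^2$ in the operator is
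\[
\delta^2-(1+\delta)\delta+\delta=0,
\]
and the coefficient of $t$ is $-\theta(D-\frac12)$. Renaming $\theta t$ as $t$, we arrive at
\[
\Big\{D^2-3D+\frac{77}{36}-t\Big(D-\frac12\Big)\Big\}V=\kappa e^t\Big(\frac{5t}{36}-\frac{t^2}6\Big).
\]
This is \eqref{rec} with $r=\kappa R_3$, where
\begin{equation}\label{R3}
R_3=\frac{j(11-6j)}{36}.
\end{equation}

Among $R_0,\dots,R_3$, only $R_2$ has degree three, and only $R_0$ is nonzero at $j=0$. The other two are not proportional. So the four polynomials are independent, and $I\mapsto r$ is onto. As $\dim\cI\le4$, it is an isomorphism.
\end{proof}

We call $r$ the \emph{contact polynomial} of $I$.

\subsection{Bounding the number of sign changes}\label{sec:signs}

For a nonzero real sequence, let $\ord$ denote the index of its first nonzero term. Let $\Var$ denote its number of sign changes after the zero terms are deleted. To a polynomial $r$ we associate the sequence $r^*$ given by
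\begin{equation}\label{star}
r^*_1=r(1)-\frac{18}{77}\,r(0),\qquad r^*_j=r(j)\quad\text{for } j=0,2,3,4,\dots
\end{equation}
The next lemma is the discrete form of the crossing argument in \cite[Remark 3]{CFN2}.

\begin{lemma}\label{lem:contact}
If $\gamma\ne0$ satisfies \eqref{rec}, then $\ord\gamma=\ord r^*$ and $\Var\gamma\le\Var r^*$.
\end{lemma}

\begin{proof}
For $j=0$ and $j=1$, equation \eqref{rec} reads $\frac{77}{36}\gamma_0=r(0)$ and $a_1\gamma_1+\frac12\gamma_0=r(1)$. So $a_1\gamma_1=r_1^*$, and
\[
a_j\gamma_j=e_j\gamma_{j-1}+r^*_j\qquad(j\geq0),
\]
where $e_0=e_1=0$ and $e_j=j(j-\frac32)>0$ for $j\ge2$. Since $a_j>0$, the two orders are equal.

Let $j_0=\ord\gamma$. Whenever it exists, let $j_{i+1}$ be the first index after $j_i$ at which $\gamma$ has the sign opposite to that of $\gamma_{j_i}$. Then $\gamma_{j_i-1}\gamma_{j_i}\le0$, so
\[
r^*_{j_i}\gamma_{j_i}=a_{j_i}\gamma_{j_i}^2-e_{j_i}\gamma_{j_i-1}\gamma_{j_i}>0 .
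\]
Hence the numbers $r^*_{j_i}$ alternate in sign.
\end{proof}

The values of a cubic change sign at most three times. We must check that the correction at $j=1$ does not raise this bound.

\begin{lemma}\label{lem:cubic}
If $r\ne0$ has degree at most three, then $\ord r^*+\Var r^*\le3$.
\end{lemma}

\begin{proof}
If $r(0)=0$, then $r^*_j=r(j)$ for all $j$. The initial zeros and the sign changes of $r^*$ then give distinct roots of $r$, and the claim follows.

Otherwise, we may assume that $r(0)>0$, and $\ord r^*=0$. Suppose that $\Var r^*\ge4$. Then there are integers $0=j_0<j_1<\dots<j_4$ with $(-1)^ir^*_{j_i}>0$. Since $j_2\ge2$, the polynomial $r$ has roots $\xi_1\in(j_2,j_3)$ and $\xi_2\in(j_3,j_4)$. Write
\[
r(t)=\Big(1-\frac t{\xi_1}\Big)\Big(1-\frac t{\xi_2}\Big)\ell(t),
\]
with $\ell$ affine. We have $\ell(0)=r(0)>0$ and $\ell(j_4)>0$. Thus $r>0$ on $[0,\xi_1)$, and $r^*_{j_1}<0$ forces $j_1=1$.

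On the other hand, $\xi_1>2$, $\xi_2>3$, and $j_4\geq4$. Therefore
\[
\ell(1)=\Big(1-\frac1{j_4}\Big)\ell(0)+\frac{\ell(j_4)}{j_4}>\frac34\,r(0)
\]
and
\[
r(1)>\frac12\cdot\frac23\cdot\frac34\,r(0)=\frac{18}{72}\,r(0)>\frac{18}{77}\,r(0).
\]
This gives $r_1^*>0$, a contradiction.
\end{proof}

We also need a classical variation-diminishing property of the binomial transform (see \cite{Ka}).

\begin{lemma}\label{lem:binom}
If $g$ and $\gamma\neq0$ are related by \eqref{coef}, then $\ord g=\ord\gamma$ and $\Var g\le\Var\gamma$.
\end{lemma}

\begin{proof}
The transform is triangular with nonzero diagonal, so the orders agree.

In a finite sequence, replacing $s_j$ by $\delta s_{j-1}+\theta s_j$ does not increase $\Var$. Indeed, inserting this convex combination between $s_{j-1}$ and $s_j$ leaves $\Var$ unchanged, and deleting $s_j$ cannot increase it. Start from $(\gamma_0,\dots,\gamma_n)$ and, for $i=1,\dots,n$, perform this replacement at $j=n,n-1,\dots,i$, in that order. The result is $(g_0,\dots,g_n)$. Since $n$ is arbitrary, the lemma follows.
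\end{proof}

\subsection{Outline of the methodology}

The limit cycles are bounded in five steps.
\begin{itemize}
\item[\textbf{Step 1:}] Approximate the normalized displacement function by means of an integral $I\in\cI$ (Proposition \ref{prop:disp}).
\item[\textbf{Step 2:}] Pass to $hI'-I$, which is characterized by differential equations with polynomial coefficients (Proposition \ref{prop:ode}).
\item[\textbf{Step 3:}] Transform its Taylor coefficients into a solution of \eqref{rec} (Proposition \ref{prop:rec} and Lemma \ref{lem:binom}).
\item[\textbf{Step 4:}] Bound the sign changes of this solution through the contact polynomial (Lemmas \ref{lem:contact} and \ref{lem:cubic}).
\item[\textbf{Step 5:}] Return to the zeros of $I$ by Descartes' rule and Rolle's theorem.
\end{itemize}

\subsection{Some remarks on the methodology}

\begin{remark}
In \cite{CFN2}, the sign of a polynomial distinguishes attracting from repelling limit cycles, and symmetric coordinates reduce its zero set to a conic. Here the sign of $r^*$ distinguishes upward from downward crossings of $\gamma$, and the binomial transform reduces \eqref{three} to \eqref{rec}.
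\end{remark}

\begin{remark}
The two initial conditions in \eqref{S} cost no zeros. They are exactly what makes \eqref{three} valid for $n=0$ and $n=1$, with the same polynomial on the right-hand side.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first show that $\cI$ is a Chebyshev space on the period annulus. We then deduce the two statements of Theorem \ref{main}.

\subsection{Analysis of the Melnikov integral}

\begin{theorem}\label{cheb}
Every nonzero $I\in\cI$ has at most four zeros in $[h_0,h_1)$, counted with multiplicity. Since $I(h_0)=0$, at most three of them lie in $(h_0,h_1)$.
\end{theorem}

\begin{proof}
We use Descartes' rule for power series \cite[Part V, Chapter 1]{PS}: if a nonzero real power series converges for $|m|<1$, then its number of zeros in $(0,1)$, counted with multiplicity, is at most the number of sign changes of its coefficients.

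Let $G=hI'-I$, which is nonzero by Proposition \ref{prop:ode}. The weights $w_n$ are positive. So $G$ vanishes to order $\ord g$ at $m=0$ and has at most $\Var g$ zeros in $(0,1)$. By Lemmas \ref{lem:binom}, \ref{lem:contact}, and \ref{lem:cubic},
\[
\ord g+\Var g\le\ord\gamma+\Var\gamma\le\ord r^*+\Var r^*\le3 .
\]
Thus $(I/h)'=G/h^2$ has at most three zeros in $[h_0,h_1)$, counted with multiplicity. As $h\neq0$ on this interval, Rolle's theorem gives the result.
\end{proof}

\subsection{Proof of statement (a)}

Choose $\rho_1$ so that $K$ lies in the interior of $\Omega_{h(\rho_1)}$. For small $\lambda$, the orbit of every point of $K$, other than the equilibrium, meets the transversal segment $0<\rho\le\rho_1$. A periodic orbit meets this segment only once. Hence distinct limit cycles in $K$ give distinct isolated zeros of $d(\cdot,\lambda)$ in $(0,\rho_1]$, with the same multiplicities.

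Suppose that $\lambda_n\to0$ and that each $d(\cdot,\lambda_n)$ has at least four such zeros, counted with multiplicity. Then the vector $\varphi(\lambda_n)\in\R^4$ of Proposition \ref{prop:disp} is nonzero. After passing to a subsequence, its direction converges. Therefore
\[
\frac{d(\rho,\lambda_n)}{\|\varphi(\lambda_n)\|}\longrightarrow f(\rho):=\frac{I(h(\rho))}{h'(\rho)}
\]
on $[-\rho_0,\rho_1]$, uniformly with all derivatives, for some nonzero $I\in\cI$. If $I$ vanishes to order $\nu\geq1$ at $h_0$, then $f$ vanishes to order $2\nu-1$ at $\rho=0$.

Select four of the zeros for each $n$. We may assume that they converge, and that exactly $k$ of them tend to $0$. The corresponding small limit cycles also cross the half-segment $\rho<0$, where they give $k$ further zeros tending to $0$. Together with $\rho=0$, this makes $2k+1$ zeros tending to $0$. By Rolle's theorem, $2\nu-1\ge2k+1$, that is, $\nu\ge k+1$.

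Again by Rolle's theorem, the other $4-k$ zeros give at least $4-k$ zeros of $f$ in $(0,\rho_1]$, counted with multiplicity. So $I$ has at least $(k+1)+(4-k)=5$ zeros in $[h_0,h_1)$. This contradicts Theorem \ref{cheb}. \qed

\subsection{Proof of statement (b)}

Since $\dim\cI=4$, some nonzero $I\in\cI$ vanishes at the three values that $H$ takes on the given orbits. By Theorem \ref{cheb}, these zeros are simple. By Lemma \ref{lem:mel}, $I$ is the first Melnikov function of a quadratic perturbation $X_0+\varepsilon X_1$. The implicit function theorem, applied to $d/\varepsilon$, gives three simple zeros of the displacement function. They correspond to the required hyperbolic limit cycles. \qed

\begin{remark}
Theorem \ref{main} concerns compact subsets of $\cD$. It makes no claim about limit cycles that tend to the unbounded outer boundary of the annulus, nor about the two reversible systems with $c=0$.
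\end{remark}

\section{Methodology applied to a given perturbation}\label{sec:crit}

For a particular perturbation, the same steps can give a bound smaller than three. Given $\mu=(\mu_1,\dots,\mu_4)\in\R^4$, define
\[
\begin{aligned}
r_\mu={}&\tfrac5{18}\big(2\mu_1-3\mu_2-3\mu_3+6(\kappa-1)\mu_4\big)R_0\\
&+\big(\kappa\mu_2+(\kappa-1)(\mu_3-4\mu_1-2\kappa\mu_4)\big)R_1\\
&+2\kappa(2\mu_1-3\mu_3)R_2-10\kappa(\kappa-1)\mu_4R_3,
\end{aligned}
\]
where $R_0,\dots,R_3$ are the polynomials in \eqref{R012} and \eqref{R3}.

\begin{theorem}\label{crit}
Suppose that the first nonvanishing Melnikov function of an analytic one-parameter quadratic perturbation of $X_0$ is \eqref{space}. Then the number of limit cycles bifurcating from the open period annulus, counted with multiplicity, is at most the number of sign changes of
\[
r_\mu(0),\quad 77\,r_\mu(1)-18\,r_\mu(0),\quad r_\mu(2),\quad r_\mu(3),\quad r_\mu(4),\ \dots
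\]
\end{theorem}

\begin{proof}
By \eqref{images} and \eqref{defS}, we have $hI'-I=c_1p+c_2mp+c_3q+c_4S$, where
\[
\begin{aligned}
c_1&=\tfrac49\mu_1-\tfrac23\theta\mu_3, & c_2&=-\tfrac49\delta\mu_1,\\
c_3&=-\tfrac23\mu_2-\tfrac23\delta\mu_3+\tfrac43(\kappa-1)\mu_4,\qquad & c_4&=-\tfrac{10}9(\kappa-1)\mu_4 .
\end{aligned}
\]
By \eqref{quadr} and the proof of Proposition \ref{prop:rec}, the contact polynomial of $I$ is
\[
r=\tfrac5{36}(c_1+c_3)R_0+\kappa\big(c_2-\tfrac16c_3\big)R_1+\kappa^2(c_1+c_2)R_2+\kappa c_4R_3=\tfrac19\,r_\mu .
\]
So the sequence in the statement has $\Var r^*$ sign changes.

By Descartes' rule and Lemmas \ref{lem:contact} and \ref{lem:binom}, the function $hI'-I$ has at most $\Var r^*$ zeros in $(h_0,h_1)$. Since $I(h_0)=0$, Rolle's theorem applied to $I/h$ gives the same bound for $I$. As in the proof of Theorem \ref{main}(a), the zeros of $I$, counted with multiplicity, bound the bifurcating limit cycles.
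\end{proof}

\end{document}
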